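\documentclass[11pt,leqno]{amsart}

\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\St}{St}
\newcommand{\F}{\mathbb{F}_p}
\numberwithin{equation}{section}

\title[Level stabilisers in normal subgroups of multi-EGS groups]{Level stabilisers in normal subgroups of multi-EGS groups: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the effective congruence subgroup property that Klopsch and Thillaisundaram established for regular branch multi-EGS groups, and we lower one of their constants from $7$ to $5$. The general bounds come from counting indices in the congruence completion. The sharper bound for the Fabrykowski--Gupta group comes from a single polynomial function on a level of the tree. The resulting bounds on central width are derived as well.
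\end{abstract}

\maketitle

\section{Introduction}

A regular branch group acts on a rooted tree and has a subgroup of finite index that contains a copy of itself below every vertex. The subject began with the infinite torsion groups of Grigorchuk~\cite{Gr80} and of Gupta and Sidki~\cite{GS83}; see~\cite{BGS03} for a survey. Let $p$ be an odd prime and $T$ the $p$-adic tree. A GGS-group is a subgroup of $\Aut T$ generated by a rooted automorphism and one directed automorphism, the latter being specified by a defining vector in $\F^{\,p-1}$. In a multi-EGS group there may be several directed generators, and they may follow different paths. The definitions are given in Section~\ref{sec:groups}.

For $G\le\Aut T$, let $\St_G(n)$ be the kernel of the action on the $n$th level. A subgroup of $G$ that contains some $\St_G(n)$ is called a congruence subgroup, and one would like to bound the level $n$ that is needed. Ceccherini-Silberstein, Scarabotti and Tolli~\cite{CST01} did this for the normal subgroups of the Grigorchuk group, which were later classified by Bartholdi~\cite{Ba05}. For GGS- and multi-EGS groups, the congruence subgroup property was studied in \cite{Pe07,FGU17,GU19,TU21}. Klopsch and Thillaisundaram~\cite[Thm.~1.1]{KT25} then proved the following theorem, with $7$ in place of $5$ in part~(ii). We write $\dot r_G$ for the dimension of the space spanned by the defining vectors of~$G$.

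\begin{theorem}\label{thm:main}
Let $G\le \Aut T$ be a multi-EGS group, and let $N\trianglelefteq G$ be such that $[N,G]$ is a congruence subgroup. Let $m\ge 0$ be the largest integer with $N\subseteq\St_G(m)$. Then
\[
\St_G(m+d)\subseteq [N,G]
\]
in each of the following situations:
\begin{enumerate}
\item[\textup{(i)}] $G$ is regular branch over $G'$ and $d=\dot r_G+3$; for a GGS-group one may take $d=3$;
\item[\textup{(ii)}] $G$ is regular branch over $\gamma_3(G)$ but not over $G'$, and $d=5$; for a GGS-group one may take $d=4$;
\item[\textup{(iii)}] $G$ is the Fabrykowski--Gupta group for the prime $p$ and $d=2$.
\end{enumerate}
\end{theorem}

The proof in~\cite{KT25} has two parts. First, a commutator argument places a product of copies of $\gamma_3(G)$ or $\gamma_4(G)$ inside $[N,G]$. We keep this step, in a shortened form (Proposition~\ref{prop:reduction}); it refines an argument of Grigorchuk~\cite[Proof of Thm.~4]{Gr00}. Secondly, level stabilisers have to be located inside these terms of the lower central series. For this, \cite{KT25} draws on the classification in~\cite{TU21} of the multi-EGS groups with the congruence subgroup property, on a separate correction to it, and on a comparison with multi-GGS groups from a further paper. GGS-groups receive their own argument, and the Fabrykowski--Gupta group is handled by a commutator calculation in four cases.

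Our simplification concerns the second part and the Fabrykowski--Gupta group. We work in the closure of $G$, where it is irrelevant whether $G$ has the congruence subgroup property. If $K$ is a branching subgroup of the closure, the chain $K\St(n)$ descends strictly until it reaches~$K$. So it is enough to bound the index of $K$, and one identity between directed automorphisms, \eqref{eq:y} below, does this in both (i) and~(ii). For (iii), the case analysis is replaced by a computation with the function $(1-w_1)\cdots(1-w_m)$ on the $m$th level. Beyond elementary facts on pro-$p$ groups, the only result that we quote for the proof is the description of the branch structure in Proposition~\ref{prop:branch}.

The central width of a pro-$p$ group $\Gamma$ is the supremum of $\log_p|N:[N,\Gamma]|$ over its closed normal subgroups~$N$. We recover \cite[Cor.~1.5]{KT25}, with the improved constant.

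\begin{corollary}\label{cor:width}
Let $G$ and $d$ be as in Theorem~\ref{thm:main}, and suppose that some defining vector of $G$ has non-zero coordinate sum. Then the closure of $G$ in $\Aut T$ has central width at most~$d$. For the Fabrykowski--Gupta group the central width equals~$2$.
\end{corollary}

The hypothesis means that $G$ is not a torsion group; see \cite[\S3.2]{KT25}. That the Fabrykowski--Gupta group has lower central width $2$ was shown for $p=3$ in~\cite{Ba05} and conjectured for all $p$ in~\cite{BEH08}. It was proved in~\cite{KT25} and, independently, by Fern\'andez-Alcober, Garciarena and Noce~\cite{FGN24}, who determine the whole lower central series.

\medskip
\noindent\textit{Organisation.} Section~\ref{sec:prelim} provides two general lemmas on groups acting on~$T$, and Section~\ref{sec:groups} introduces the multi-EGS groups. Theorem~\ref{thm:main} is proved in Section~\ref{sec:effective} and Corollary~\ref{cor:width} in Section~\ref{sec:width}.

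\medskip
\noindent\textit{Notation.} Groups act on the right, $g^h=h^{-1}gh$ and $[g,h]=g^{-1}g^h$. Commutators are left-normed, and $G'=\gamma_2(G)$. Inside a pro-$p$ group, subgroups are understood to be closed and generation is topological; this applies in particular to commutator subgroups.

\section{Preliminaries}\label{sec:prelim}

\subsection{The tree and its automorphisms}
The vertices of $T$ are the words over the alphabet $X=\F$, and $X^n$ is the $n$th level. The \emph{section} $g|_v$ of $g\in\Aut T$ at a vertex $v$ is defined by $(vw)^g=v^gw^{g|_v}$. We write $v*g$ for the automorphism that acts as $g$ on the subtree rooted at $v$ and fixes all other vertices. For $K\le\Aut T$ we put $X^n*K=\prod_{v\in X^n}v*K$. For all $g,h\in \Aut T$ we have
\begin{equation}\label{eq:conj}
(v*g)^h=v^h*g^{h|_v},\qquad\text{and}\qquad (g^h)|_{v^h}=(g|_v)^{h|_v}\quad\text{if $v^g=v$.}
\end{equation}

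The rooted automorphism $a$ adds $1$ to the first letter of every non-empty word. Let $S$ be the pro-$p$ group of all $g\in\Aut T$ such that every section $g|_v$ acts on $X$ by adding a constant. This constant is the \emph{label} of $g$ at~$v$. For each $n$, the sum of the labels on $X^n$ defines a homomorphism $S\to\F$.

\subsection{Branching subgroups}\label{sec:branching}
Let $\Gamma\le S$ be a closed subgroup that contains $a$ and all sections of its elements. We abbreviate $\St_\Gamma(n)$ to $\St(n)$ and $\gamma_i(\Gamma)$ to $\gamma_i$, and we note that
\[
\St(n+k)\subseteq X^n*\St(k)\qquad\text{for all $n,k\ge0$.}
\]
Assume that every element of $\Gamma$ is the section at $0$ of an element of $\St(1)$. By induction on the level, $\Gamma$ is then transitive on every level, and the stabiliser of any vertex $v$ maps onto $\Gamma$ under $g\mapsto g|_v$. Hence, for $v,w\in X^n$, there are elements $h\in\Gamma$ with $v^h=w$ and with any prescribed section $h|_v\in\Gamma$. By~\eqref{eq:conj} it follows that, for $M\trianglelefteq\Gamma$, the subgroups
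\[
\pi_n(M)=\{g|_v \mid g\in M,\ v^g=v\}\qquad\text{and}\qquad \rho_n(M)=\{g\in\Gamma\mid v*g\in M\}
\]
are normal in $\Gamma$ and do not depend on $v\in X^n$. Thus $X^n*\rho_n(M)\subseteq M$. If $h$ fixes $v$, then $[v*g,h]=v*[g,h|_v]$, and so
\begin{equation}\label{eq:rho}
[\rho_n(L),\pi_n(M)]\subseteq\rho_n([L,M])\qquad\text{for $L,M\trianglelefteq\Gamma$.}
\end{equation}

We call $K\trianglelefteq\Gamma$ a \emph{branching subgroup} if $X*K\subseteq K$. In this case $X^n*K\subseteq K$ for all~$n$. Part~(i) of the next lemma isolates a device of Pervova~\cite[Lem.~3.1]{Pe07}. The stabilisation behind part~(ii) is familiar from the description of closed regular branch groups by finite patterns; compare~\cite{Su07}.

\begin{lemma}\label{lem:branching}
Let $K$ be a branching subgroup of $\Gamma$.
\begin{enumerate}
\item[\textup{(i)}] If $g\in\Aut T$ satisfies $0*g\in gK$, then $g\in K$.
\item[\textup{(ii)}] If $|K\St(n):K|\le p^s$, then $\St(n+s)\subseteq K$.
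\end{enumerate}
\end{lemma}

\begin{proof}
(i) Put $g_0=g$ and $g_{i+1}=0*g_i$. If $g_i\in gK$, then $g_{i+1}\in(0*g)(0*K)\subseteq gK$. So the closed set $gK$ contains all the $g_i$, and also their limit~$1$.

(ii) Suppose that $K\St(i)=K\St(i+1)$, and let $g\in\St(i+1)$. The first-level sections of $g$ lie in $\St(i)\subseteq K\St(i+1)$. Hence $g=kh$ with $k\in X*K\subseteq K$ and $h\in X*\St(i+1)$. Then $h=k^{-1}g$ lies in $\Gamma$, so $h\in\St(i+2)$. This shows that $K\St(i+1)=K\St(i+2)$. The chain $K\St(i)$ has intersection $K$, so it descends by a factor of at least $p$ at every step until it reaches~$K$.
\end{proof}

\subsection{Permutation modules}
Let $W_m$ be the $\F\Gamma$-module of all functions $X^m\to\F$, with the action $f^g(w^g)=f(w)$. By~\eqref{eq:conj}, reading off the labels on $X^m$ embeds $\St(m)/\St(m+1)$ into $W_m$ as a submodule. Uniseriality of such modules is well known; see \cite{BG00}, \cite[\S2]{FGN24} and \cite[\S5]{KT25}. The form that we need follows from the usual criterion for an automorphism to be transitive on all levels.

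\begin{lemma}\label{lem:chain}
Suppose that $\tau\in\Gamma$ has non-zero label sum on every level. Then the submodules of $W_m$ form a chain. Every non-zero submodule $V$ contains the constant functions, and $V(\tau-1)$ has codimension $1$ in~$V$.
\end{lemma}

\begin{proof}
If $\tau$ acts on $X^n$ as a $p^n$-cycle, then every label of $\tau^{p^n}$ on $X^n$ equals the label sum of $\tau$ on $X^n$. Hence $\tau$ acts on $X^{n+1}$ as a $p^{n+1}$-cycle. By induction, $W_m\cong\F[t]/(t-1)^{p^m}$, with $\tau$ acting as~$t$. So the only $\tau$-invariant subspaces are the $W_m(\tau-1)^i$ for $0\le i\le p^m$, and the smallest non-zero one consists of the constants.
\end{proof}

\section{Multi-EGS groups}\label{sec:groups}

\subsection{Definitions and branch structure}
For $j\in X$ and $\mathbf e=(e_1,\dots,e_{p-1})\in\F^{\,p-1}$, the directed automorphism $b_{j,\mathbf e}\in S$ fixes the first level and has the sections
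\[
b_{j,\mathbf e}|_j=b_{j,\mathbf e},\qquad b_{j,\mathbf e}|_{j+i}=a^{e_i}\quad\text{for $1\le i\le p-1$.}
\]
For fixed $j$, the map $\mathbf e\mapsto b_{j,\mathbf e}$ is an injective homomorphism. Given subspaces $E_j\le\F^{\,p-1}$ for $j\in X$, not all zero, the associated \emph{multi-EGS group} is
\[
G=\langle a,\ b_{j,\mathbf e}\mid j\in X,\ \mathbf e\in E_j\rangle .
\]
We refer to these $b_{j,\mathbf e}$ as the directed generators of~$G$. We put $E=\sum_jE_j$, so that $\dot r_G=\dim E$. Conjugation by the automorphism that adds $k$ to every letter fixes $a$ and sends $b_{j,\mathbf e}$ to $b_{j+k,\mathbf e}$. We may therefore assume throughout that $E_0\ne0$.

The group $G$ is a \emph{GGS-group} if $\dim E_0=1$ and $E_j=0$ for $j\neq0$. It is the \emph{Fabrykowski--Gupta group} if, in addition, $E_0$ is spanned by $(1,0,\dots,0)$. A vector $\mathbf e$ is \emph{constant} if all its entries agree, and \emph{symmetric} if $e_i=e_{p-i}$ for all~$i$. The group $G$ is \emph{regular branch} over a finite-index subgroup $K$ if $X*K\subseteq K$.

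Let $\Gamma$ be the closure of $G$ in~$S$. Conjugating the directed generators by powers of $a$, we find each directed generator, and also a non-trivial power of $a$, as the section at $0$ of an element of $\St_G(1)$. So $\Gamma$ satisfies the assumptions of Section~\ref{sec:branching}.

The following facts are due to Thillaisundaram and Uria-Albizuri; for GGS-groups they go back to \cite{FZ14,FGU17}. They are not affected by the correction mentioned in the introduction, which concerns \cite[Thm.~1.1]{TU21}.

\begin{proposition}[{\cite[Thm.~1.3, Prop.~3.2, Lem.~3.3, Lem.~3.4 and Prop.~3.5]{TU21}}]\label{prop:branch}
Let $G$ be a multi-EGS group.
\begin{enumerate}
\item[\textup{(i)}] If $G$ is regular branch, then $E$ contains a non-constant vector, and $X*\gamma_3(G)=\gamma_3(\St_G(1))$.
\item[\textup{(ii)}] The group $G$ is regular branch over $G'$ if and only if $\dim E\ge2$ or $E$ contains a non-symmetric vector. In this case $X*G'=\St_G(1)'$.
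\end{enumerate}
\end{proposition}

On taking closures, we obtain the same equalities with $\Gamma$ in place of~$G$.

\subsection{Two observations}
Let $\mathbf e\in E_j$. The automorphisms $b_{j,\mathbf e}^{\,a^{-j}}$ and $b_{0,\mathbf e}$ have the same sections at the first-level vertices other than $0$. Their sections at $0$ are $b_{j,\mathbf e}$ and $b_{0,\mathbf e}$. Therefore
\begin{equation}\label{eq:y}
y=b_{0,\mathbf e}^{-1}\,b_{j,\mathbf e}\qquad\text{satisfies}\qquad
0*y=b_{0,\mathbf e}^{-1}\,b_{j,\mathbf e}^{\,a^{-j}}=y\,[b_{j,\mathbf e},a^{-j}].
\end{equation}

The second observation is known for GGS-groups from~\cite{FZ14}.

\begin{lemma}\label{lem:top}
We have $|\Gamma:\gamma_3\St(2)|\ge p^3$. If $G$ is a GGS-group, then $|\Gamma:\gamma_3|=p^3$ and $\St(2)\subseteq\gamma_3$.
\end{lemma}

\begin{proof}
A non-trivial directed generator has both zero and non-zero labels on the first level, so it does not commute with $a$ modulo $\St(2)$. Hence the finite $p$-group $\Gamma/\St(2)$ is non-abelian, and so is $\Gamma/\gamma_3\St(2)$. If $G$ is a GGS-group, then $\Gamma$ is generated by two elements of order $p$, which gives $|\Gamma:\gamma_3|\le p^3$.
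\end{proof}

\section{The effective congruence subgroup property}\label{sec:effective}

In this section $G$ is a regular branch multi-EGS group with closure~$\Gamma$. We begin with our version of \cite[Prop.~4.1]{KT25}.

\begin{proposition}\label{prop:reduction}
Let $1\ne N\trianglelefteq\Gamma$, and let $m$ be the largest integer with $N\subseteq\St(m)$. Then $\pi_{m+1}([N,\Gamma])=\Gamma$. If $K$ is a branching subgroup with $\St(n)\subseteq[K,\Gamma]$, then $\St(m+1+n)\subseteq[N,\Gamma]$.
\end{proposition}

\begin{proof}
Put $M=[N,\Gamma]$. By the choice of $m$, there is $x\in\pi_m(N)$ with label $1$ at the root. Let $b=b_{j,\mathbf e}$ be a directed generator. Since $\pi_m(\Gamma)=\Gamma$, the element $[x,b]=(b^{-1})^xb$ lies in $\pi_m(M)$. It fixes the first level, so $\pi_{m+1}(M)$ contains its sections
\[
[x,b]|_{i+1}=\bigl((b|_i)^{-1}\bigr)^{x|_i}\,b|_{i+1}\qquad\text{for $i\in X$.}
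\]
Thus the first-level sections $b,a^{e_1},\dots,a^{e_{p-1}}$ of $b$ have the same image in the abelian group $\Gamma/\pi_{m+1}(M)\Gamma'$. Choosing $\mathbf e$ non-constant, we see that $a$ has trivial image. Hence so does every directed generator. As $\Gamma'$ lies in the Frattini subgroup of $\Gamma$, we conclude that $\pi_{m+1}(M)=\Gamma$.

Since $K\subseteq\rho_{m+1}(\Gamma)$, the inclusion~\eqref{eq:rho} now gives $[K,\Gamma]\subseteq\rho_{m+1}(M)$. Therefore
\[
\St(m+1+n)\subseteq X^{m+1}*\St(n)\subseteq X^{m+1}*[K,\Gamma]\subseteq M.\qedhere
\]
\end{proof}

The next two propositions supply $K$ and $n$. Along the way they show that $\Gamma$ is generated by $\dot r_G+1$ elements and by three elements, respectively. These two facts also appear in \cite[Cor.~3.13 and Prop.~3.14]{KT25}.

\begin{proposition}\label{prop:derived}
If $G$ is regular branch over $G'$, then $\St(\dot r_G+2)\subseteq[\Gamma',\Gamma]$.
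\end{proposition}

\begin{proof}
The subgroup $\Gamma'$ is branching. By~\eqref{eq:y} and Lemma~\ref{lem:branching}(i), we have $b_{0,\mathbf e}^{-1}b_{j,\mathbf e}\in\Gamma'$ for all $j\in X$ and $\mathbf e\in E_j$. So $\Gamma$ contains the abelian group $B=\{b_{0,\mathbf e}\mid\mathbf e\in E\}$ of order $p^{\dot r_G}$, and $\St(1)=B\Gamma'$. It follows that $\St(1)'\subseteq\gamma_3$ and, by Lemma~\ref{lem:branching}(ii), that $\St(\dot r_G+1)\subseteq\Gamma'$. With Proposition~\ref{prop:branch}(ii) we obtain
\[
\St(\dot r_G+2)\subseteq X*\Gamma'=\St(1)'\subseteq\gamma_3.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:gamma3}
If $G$ is regular branch over $\gamma_3(G)$ but not over $G'$, then $\Gamma$ has a branching subgroup $A$ with $\St(4)\subseteq[A,\Gamma]$. If $G$ is a GGS-group, then even $\St(3)\subseteq[A,\Gamma]$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:branch}(ii), the space $E$ is spanned by one vector~$\mathbf e$. Let $J$ be the set of $j\in\{0,\dots,p-1\}$ with $E_j\ne0$, so that $0\in J$. For $j\in J$ write $b_j=b_{j,\mathbf e}$ and $y_j=b_0^{-1}b_j$. Let $D$ be the normal closure of the $y_j$ in $\Gamma$, and put
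\[
H=D\Gamma',\qquad A=[H,\Gamma]=[D,\Gamma]\gamma_3,\qquad c=[a,b_0].
\]
Then $|\Gamma:H|\le p^2$. The group $H/A$ is central in $\Gamma/A$ and is generated by the images of $c$ and the~$y_j$. These images have order dividing $p$, because $a^p=b_j^{\,p}=1$. As $\St(1)=\langle b_0\rangle H$, we also have $\St(1)'\subseteq A$.

We claim that
\begin{equation}\label{eq:A}
X*A\subseteq[A,\Gamma].
\end{equation}
Proposition~\ref{prop:branch}(i) gives $X*\gamma_3=[\St(1)',\St(1)]\subseteq[A,\Gamma]$. Next, $D\subseteq\rho_1(H)$ by~\eqref{eq:y}, and $\pi_1(\Gamma')=\Gamma$ by Proposition~\ref{prop:reduction} with $N=\Gamma$. So~\eqref{eq:rho} and the three subgroup lemma yield
\[
X*[D,\Gamma]\subseteq[H,\Gamma']\subseteq[H,\Gamma,\Gamma]=[A,\Gamma].
\]
This proves~\eqref{eq:A}. In particular, $A$ is branching.

Modulo $A$, the identity~\eqref{eq:y} reads $0*y_j\equiv y_jc^{\,j}$. For $j,k\in J$, the element $g=y_j^{\,k}y_k^{-j}$ therefore satisfies $0*g\in gA$, and Lemma~\ref{lem:branching}(i) shows that $g\in A$. Hence the $y_j$ generate a cyclic group modulo $A$, and $|\Gamma:A|\le p^4$.

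On the other hand, $0*y_j\in\St(2)$, so~\eqref{eq:y} gives $H\subseteq\Gamma'\St(2)$ and thus $A\subseteq\gamma_3\St(2)$. By Lemma~\ref{lem:top}, we get $|A\St(2):A|\le p$. Now Lemma~\ref{lem:branching}(ii) gives $\St(3)\subseteq A$, and $\St(4)\subseteq[A,\Gamma]$ follows from~\eqref{eq:A}. For a GGS-group we have $\St(2)\subseteq\gamma_3=A$ by Lemma~\ref{lem:top}, and~\eqref{eq:A} gives $\St(3)\subseteq[A,\Gamma]$.
\end{proof}

We turn to the Fabrykowski--Gupta group. As in \cite[Prop.~4.5]{KT25}, the aim is to place two normal generators of $\gamma_3$ below a vertex of level~$m$. One of them is immediate. The other is found with the help of the function $f$ below.

\begin{proposition}\label{prop:FG}
Let $G$ be the Fabrykowski--Gupta group. Let $1\ne N\trianglelefteq\Gamma$, and let $m$ be the largest integer with $N\subseteq\St(m)$. Then
\[
\St(m+2)\subseteq X^m*\gamma_3\subseteq[N,\Gamma].
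\]
\end{proposition}

\begin{proof}
The first inclusion holds by Lemma~\ref{lem:top}. We have $G=\langle a,b\rangle$, where $b|_0=b$, $b|_1=a$ and $b|_i=1$ for all other $i\in X$. The element $ab$ has label sum $1$ on every level, so Lemma~\ref{lem:chain} applies. By Proposition~\ref{prop:branch}(ii), we have $X*\Gamma'=\St(1)'$. Modulo $\St(1)'$, every element of $\St(1)$ is a product $\prod_{i\in X}(b^{a^i})^{k_i}$, and this product has label $k_i$ at the vertex $i+1$. Therefore $\St(2)=\St(1)'=X*\Gamma'$.

Put $M=[N,\Gamma]$ and $c=[a,b]$, and consider the normal subgroups $P=X^m*\Gamma'$ and $Q=X^m*\gamma_3$ of~$\Gamma$. By Lemma~\ref{lem:top}, the central factor $\Gamma'/\gamma_3$ has order $p$ and is generated by the image of~$c$. For $g\in P$, define $\bar g\in W_m$ by $g|_w\equiv c^{\,\bar g(w)}$ modulo $\gamma_3$. By~\eqref{eq:conj}, this identifies $P/Q$ with $W_m$ as a module. Let $Y\le W_m$ be the image of $M\cap P$. We equip $W_m$ with the bilinear form $\langle f_1,f_2\rangle=\sum_{w}f_1(w)f_2(w)$, and we define $f\in W_m$ by
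\[
f(w_1\cdots w_m)=(1-w_1)\cdots(1-w_m).
\]
Let $z=0\cdots0\in X^m$, so that $f(z)=1$ and $b|_z=b$. The support of $f$ consists of the words that avoid the letter~$1$. Consequently,
\begin{equation}\label{eq:support}
\text{$b$ fixes every $w$ in the support of $f$, and $b|_w=1$ for all such $w\ne z$.}
\end{equation}

\smallskip
\noindent\textsl{Step 1: $Y$ is not orthogonal to $f$.}
By Lemma~\ref{lem:chain}, there is $x\in N$ whose labels on $X^m$ are all equal to~$1$. Then $y=[x,b]$ lies in $M\cap\St(m+1)$. It also lies in $P$: this is clear for $m=0$, and for $m\ge1$ we have $\St(m+1)\subseteq X^{m-1}*\St(2)=P$. By~\eqref{eq:support}, we have $y|_w=[x|_w,b|_w]$ on the support of $f$, and this is trivial for $w\ne z$. Since $x|_z\in a\langle b\rangle\Gamma'$, we have $y|_z\equiv c$ modulo $\gamma_3$. Thus $\bar y\in Y$ and $\langle\bar y,f\rangle=1$.

\smallskip
\noindent\textsl{Step 2: $Y$ contains $f$.}
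Let $g\in\Gamma$. The $i$th letter of $w^g$ is $w_i+s_i$, where $s_i$ depends only on $w_1,\dots,w_{i-1}$. As $p$ is odd, the elements of $\F$ sum to zero, and so
\[
\kappa=\sum_{t\in\F}(1-t)(1-t-s)=\sum_{t\in\F}t^2
\]
does not depend on $s\in\F$. Summing first over $w_m$, then over $w_{m-1}$, and so on, we obtain
\[
\langle f^g,f\rangle=\sum_{w\in X^m}f(w)f(w^g)=\kappa^m=\langle f,f\rangle.
\]
So the submodule $U$ spanned by all the differences $f^g-f$ is orthogonal to~$f$. By Step~1 we have $Y\not\subseteq U$. The submodules of $W_m$ form a chain, so $Y\supsetneq U$. Now $U+\F f$ is a submodule of dimension at most $\dim U+1\le\dim Y$, and hence it is contained in~$Y$.

\smallskip
\noindent\textsl{Step 3: $M$ contains $Q$.}
Let $u=\prod_{w\in X^m}w*c^{f(w)}$, with exponents taken in $\{0,\dots,p-1\}$. By Step~2 we have $u\in MQ$. Using~\eqref{eq:conj} and~\eqref{eq:support}, we find
\[
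z*[c,b]=[u,b]\in M[Q,\Gamma]\qquad\text{and}\qquad z*[c,x|_z]=[z*c,x]\in M.
\]
The elements $b$ and $x|_z$ generate $\Gamma$, and $c$ normally generates $\Gamma'$. So $[c,b]$ and $[c,x|_z]$ normally generate $\gamma_3$. Hence $\gamma_3\subseteq\rho_m(M[Q,\Gamma])$, that is, $Q\subseteq M[Q,\Gamma]$. Iterating, we get $Q\subseteq M\gamma_i$ for all $i$, and therefore $Q\subseteq M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $L$ be any non-trivial closed normal subgroup of $\Gamma$, and let $m$ be the largest integer with $L\subseteq\St(m)$. We claim that
\begin{equation}\label{eq:closed}
\St(m+d)\subseteq[L,\Gamma].
\end{equation}
In case~(i), apply Proposition~\ref{prop:reduction} with $K=\Gamma'$. We may take $n=\dot r_G+2$ by Proposition~\ref{prop:derived}, and $n=2$ for a GGS-group by Lemma~\ref{lem:top}. In case~(ii), apply it with the subgroup $K=A$ of Proposition~\ref{prop:gamma3} and with $n=4$, or $n=3$ for a GGS-group. Case~(iii) is Proposition~\ref{prop:FG}.

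Now take for $L$ the closure of $N$. It has the same value of $m$ as $N$, and $[L,\Gamma]$ is the closure of $[N,G]$. A congruence subgroup is closed in $G$, so $[L,\Gamma]\cap G=[N,G]$. The theorem follows on intersecting~\eqref{eq:closed} with~$G$.
\end{proof}

\section{Central width}\label{sec:width}

The deduction of the corollary follows \cite[\S6]{KT25}, with Lemma~\ref{lem:chain} providing the uniseriality.

\begin{proof}[Proof of Corollary~\ref{cor:width}]
Choose a directed generator $b_{j,\mathbf e}$ with $\sum_ie_i\ne0$. The element $\tau=ab_{j,\mathbf e}$ has label $1$ at the root and label sum $\sum_ie_i$ on every other level, so Lemma~\ref{lem:chain} applies.

Let $1\ne N\trianglelefteq\Gamma$, put $M=[N,\Gamma]$, and let $m$ be the largest integer with $N\subseteq\St(m)$. Denote by $N_k$ and $M_k$ the images of $N\cap\St(k)$ and $M\cap\St(k)$ in~$W_k$. Then $N_k(\tau-1)\subseteq M_k$, so $|N_k:M_k|\le p$. By~\eqref{eq:closed} we have $\St(m+d)\subseteq M$, and therefore
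\[
|N:M|=\prod_{k=m}^{m+d-1}|N_k:M_k|\le p^d.
\]
For the Fabrykowski--Gupta group, the bound $p^2$ is attained by $N=\Gamma$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ba05} L.~Bartholdi, \emph{Lie algebras and growth in branch groups}, Pacific J. Math. \textbf{218} (2005), 241--282.

\bibitem{BEH08} L.~Bartholdi, B.~Eick and R.~Hartung, \emph{A nilpotent quotient algorithm for certain infinitely presented groups and its applications}, Internat. J. Algebra Comput. \textbf{18} (2008), 1321--1344.

\bibitem{BG00} L.~Bartholdi and R.~I. Grigorchuk, \emph{Lie methods in growth of groups and groups of finite width}, in: Computational and geometric aspects of modern algebra, London Math. Soc. Lecture Note Ser. 275, Cambridge Univ. Press, 2000, 1--27.

\bibitem{BGS03} L.~Bartholdi, R.~I. Grigorchuk and Z.~\v{S}uni\'{c}, \emph{Branch groups}, in: Handbook of algebra, Vol.~3, North-Holland, 2003, 989--1112.

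\bibitem{CST01} T.~Ceccherini-Silberstein, F.~Scarabotti and F.~Tolli, \emph{The top of the lattice of normal subgroups of the Grigorchuk's group}, J. Algebra \textbf{246} (2001), 292--310.

\bibitem{FGN24} G.~A. Fern\'andez-Alcober, M.~E. Garciarena and M.~Noce, \emph{On the lower central series of a large family of non-periodic GGS-groups}, arXiv:2410.07371.

\bibitem{FGU17} G.~A. Fern\'andez-Alcober, A.~Garrido and J.~Uria-Albizuri, \emph{On the congruence subgroup property for GGS-groups}, Proc. Amer. Math. Soc. \textbf{145} (2017), 3311--3322.

\bibitem{FZ14} G.~A. Fern\'andez-Alcober and A.~Zugadi-Reizabal, \emph{GGS-groups: order of congruence quotients and Hausdorff dimension}, Trans. Amer. Math. Soc. \textbf{366} (2014), 1993--2017.

\bibitem{GU19} A.~Garrido and J.~Uria-Albizuri, \emph{Multi-GGS groups have the congruence subgroup property}, Proc. Edinb. Math. Soc. \textbf{62} (2019), 889--894.

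\bibitem{Gr80} R.~I. Grigorchuk, \emph{On Burnside's problem on periodic groups}, Funktsional. Anal. i Prilozhen. \textbf{14} (1980), 53--54.

\bibitem{Gr00} R.~I. Grigorchuk, \emph{Just infinite branch groups}, in: New horizons in pro-$p$ groups, Progr. Math. 184, Birkh\"auser, 2000, 121--179.

\bibitem{GS83} N.~Gupta and S.~Sidki, \emph{On the Burnside problem for periodic groups}, Math. Z. \textbf{182} (1983), 385--388.

\bibitem{KT25} B.~Klopsch and A.~Thillaisundaram, \emph{Normal subgroups of non-torsion multi-EGS groups}, arXiv:2509.08576.

\bibitem{Pe07} E.~Pervova, \emph{Profinite completions of some groups acting on trees}, J. Algebra \textbf{310} (2007), 858--879.

\bibitem{Su07} Z.~\v{S}uni\'{c}, \emph{Hausdorff dimension in a family of self-similar groups}, Geom. Dedicata \textbf{124} (2007), 213--236.

\bibitem{TU21} A.~Thillaisundaram and J.~Uria-Albizuri, \emph{The profinite completion of multi-EGS groups}, J. Group Theory \textbf{24} (2021), 321--357; numbering as in arXiv:1910.03399.

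\end{thebibliography}

\end{document}
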